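\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,fullpage,hyperref}
\usepackage[all]{xy}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\K}{\mathbb{K}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\oT}{\overline{\mathcal{T}}}
\newcommand{\oF}{\overline{\mathcal{F}}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\Hc}{\mathcal{H}}
\newcommand{\Qc}{\mathcal{Q}}
\newcommand{\Amod}{A\mbox{-}\mathrm{mod}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\PHom}{PHom}
\DeclareMathOperator{\Ker}{Ker}
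\DeclareMathOperator{\Cok}{Cok}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\cone}{cone}

\begin{document}
\title{TF equivalence classes and canonical decompositions for finite dimensional algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the shape of the TF equivalence classes of a finite dimensional algebra by localising a tilted heart at a wide subcategory of semistable modules. The closure of every class is a simplicial cone. The class of a lattice point is the open cone on part of a basis of the lattice, dual to an orthogonal collection. We then decide exactly when this cone is given by canonical decompositions, as conjectured by Asai and Iyama. Their conjecture holds for algebras with at most two simple modules and fails for an algebra with three.
\end{abstract}
\maketitle

\tableofcontents

\section{Introduction}
Let $A$ be a finite dimensional algebra over an algebraically closed field, with $n$ simple modules. An element $\theta$ of the real Grothendieck group of projective $A$-modules defines a wide subcategory $\W_\theta$ of semistable modules (\cite{K}) and two torsion pairs (\cite{BKT}). Following Asai (\cite{A1}), the elements defining the same two torsion pairs form the TF equivalence class $[\theta]$. These classes refine the wall and chamber structure of $A$, and $\tau$-tilting theory (\cite{AIR}) describes some of them. Namely, if $\theta$ is the $g$-vector of a $\tau$-rigid pair with $r$ non-isomorphic indecomposable summands, then $[\theta]$ is the open cone on the $g$-vectors of these summands, which are part of a basis of the lattice, and $\W_\theta$ has $n-r$ simple objects (\cite{BST},\cite{Y},\cite{A1}). Lattice points outside these cones are much less understood, although they are central to the recent work on brick infinite algebras in \cite{A2} and \cite{MP}.

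For an arbitrary lattice point $\theta$, the natural candidates to replace the summands of a $\tau$-rigid pair come from the canonical decomposition of Derksen and Fei (\cite{DF}). Let $\ind\mathbb{N}\theta$ be the set of all indecomposable summands in the canonical decompositions of $\theta,2\theta,3\theta,\dots$. Asai and Iyama conjectured in \cite[Conjecture 1.2]{AI} that
\begin{equation}\label{conj}
[\theta]=\cone^\circ(\ind\mathbb{N}\theta),
\end{equation}
where the right hand side is the relative interior of the cone generated by this set. They proved the inclusion $\supseteq$ in general, and equality for hereditary and for $E$-tame algebras. Haerizadeh and Yassemi (\cite{HY}) showed that the cone on the right is rational and simplicial, and that its relative interior agrees with that of $[\theta]$ whenever the dimensions agree. In another direction, Broomhead, Pauksztello, Ploog and Woolf (\cite{BPPW}) related the wall and chamber structure to cones of non-negative functions on tilted hearts.

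Our approach to the left hand side of (\ref{conj}) has a parallel in work of Marks (\cite{M}). For Nakayama algebras, he passes from a torsion class to a wide subcategory, realises the latter by a universal localisation, and classifies the localisations by orthogonal collections. In our situation no $\tau$-tilting module is available and $\W_\theta$ may have infinitely many simple objects. We therefore localise a tilted heart at $\W_\theta$. For a lattice point, the result is again governed by a finite orthogonal collection.\\

\noindent\textbf{Theorem A} (Theorem \ref{simplicial}, Theorem \ref{lattice}) \textit{The closure of every TF equivalence class is a simplicial cone. If $\theta$ is a lattice point, then there are lattice points $\eta_1,\dots,\eta_r$ such that:
\begin{enumerate}
\item $[\theta]=\R_{>0}\eta_1+\dots+\R_{>0}\eta_r$, and $\eta_1,\dots,\eta_r$ are part of a basis of the lattice;
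\item the dimension vectors of the $\theta$-semistable modules generate the common kernel of the $\eta_i$, a direct summand of $\Z^n$ of rank $n-r$;
\item there is an orthogonal collection $X_1,\dots,X_r$ of modules and shifted modules with $\eta_i(X_j)=\delta_{ij}$.
\end{enumerate}}
\medskip

It follows that the $g$-vector fan always extends to a non-singular fan of TF equivalence classes containing all lattice points (Corollary \ref{fan}). We also obtain a rank formula for the universal localisation at a general presentation (Corollary \ref{uniloc}).

To compare the two sides of (\ref{conj}), we show that the $E$-invariant of \cite{DF} has an integer-valued asymptotic version $e$ which is bilinear on the closure of $[\theta]$. Let $G_\theta$ be the graph on $\{1,\dots,r\}$ in which distinct vertices $i$ and $j$ are joined if $e(\eta_i,\eta_j)$ or $e(\eta_j,\eta_i)$ is non-zero.\\

\noindent\textbf{Theorem B} (Theorem \ref{decomposition}) \textit{Let $\theta=\sum a_i\eta_i$ be a lattice point. The cone generated by $\ind\mathbb{N}\theta$ is generated by the vectors $\sum_{i\in I}a_i\eta_i$, where $I$ runs through the connected components of $G_\theta$. In particular, (\ref{conj}) holds if and only if $G_\theta$ has no edges.}\\

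This proves (\ref{conj}) over any algebra whenever $E(\theta,\theta)=0$, and for all lattice points if $n\le 2$ (Corollary \ref{positive}). However, edges do occur as soon as $n=3$.\\

\noindent\textbf{Theorem C} (Theorem \ref{counter}) \textit{The conjecture of Asai and Iyama is false. There are an algebra of dimension $21$ with three simple modules and a lattice point $\theta$ such that $[\theta]$ is two-dimensional, while all positive multiples of $\theta$ are indecomposable.}\\

The difference between the dimensions of the two sides of (\ref{conj}) can be arbitrarily large, even for algebras of global dimension two (Example \ref{tensor}).

Section \ref{Pre} collects the definitions and the results we take from the literature. In Section \ref{Real}, we construct the localised heart and treat arbitrary real $\theta$. Section \ref{Lat} specialises to lattice points and completes the proof of Theorem A. Theorem B is proved in Section \ref{Can}. Section \ref{Cou} contains the proof of Theorem C, for which only Section \ref{Pre} and Lemma \ref{optimal} are needed.

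\section{Preliminaries}\label{Pre}

\subsection{Notation}
We fix an algebraically closed field $\K$ of any characteristic and a finite dimensional $\K$-algebra $A$ with $n$ simple modules. Modules are finite dimensional left modules and form the category $\Amod$. A \textbf{weight} is a group homomorphism $K_0(\Amod)\rightarrow\R$, and a \textbf{lattice point} is a weight with values in $\Z$. A projective module $P$ gives the lattice point $[P]=\dim\Hom_A(P,-)$. In this way, the lattice points are identified with the Grothendieck group of projective modules.

A cone is \textbf{simplicial} if it is generated by linearly independent vectors. As in \cite{M}, objects $X_1,\dots,X_r$ of a $\K$-linear category form an \textbf{orthogonal collection} if $\End(X_i)=\K$ and $\Hom(X_i,X_j)=0$ for $i\neq j$.

\subsection{Semistable torsion classes and TF equivalence}
For a weight $\theta$, consider the subcategories
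\begin{align*}
\oT_\theta&=\{Z\mid \theta(Z')\ge 0\text{ for all quotients }Z'\text{ of }Z\},\\
\T_\theta&=\{Z\mid \theta(Z')>0\text{ for all non-zero quotients }Z'\text{ of }Z\},\\
\oF_\theta&=\{Z\mid \theta(Y)\le 0\text{ for all submodules }Y\text{ of }Z\},\\
\F_\theta&=\{Z\mid \theta(Y)<0\text{ for all non-zero submodules }Y\text{ of }Z\}.
\end{align*}
Both $(\oT_\theta,\F_\theta)$ and $(\T_\theta,\oF_\theta)$ are torsion pairs (\cite{BKT}, Section 3.1). We write $t_\theta Z$ for the largest submodule of $Z$ in $\T_\theta$. The wide subcategory of \textbf{semistable} modules is $\W_\theta=\oT_\theta\cap\oF_\theta$. A module $Z$ in $\oT_\theta$ or in $\oF_\theta$ is semistable precisely when $\theta(Z)=0$.

Two weights $\theta$ and $\eta$ are \textbf{TF equivalent} if $\oT_\theta=\oT_\eta$ and $\oF_\theta=\oF_\eta$. Then also $\T_\theta=\T_\eta$ and $\F_\theta=\F_\eta$. The class of $\theta$ is denoted by $[\theta]$.

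\subsection{Presentations and canonical decompositions}
Write a lattice point as $x=[P^+]-[P^-]$, where $P^+$ and $P^-$ have no common non-zero summand, and put $\PHom(x)=\Hom_A(P^-,P^+)$. Its elements are the \textbf{presentations} of weight $x$. For presentations $f:P^-\rightarrow P^+$ and $g:Q^-\rightarrow Q^+$, let $E(f,g)$ be the dimension of the cokernel of
\begin{equation}\label{Emap}
\Hom_A(P^+,Q^+)\oplus\Hom_A(P^-,Q^-)\longrightarrow\Hom_A(P^-,Q^+),\qquad (s,t)\mapsto sf+gt.
\end{equation}
With $\nu$ the Nakayama functor, we have the standard formulas (see \cite{DF}, Section 3)
\begin{equation}\label{Eformula}
E(f,g)=\dim\Cok\Hom_A(f,\Cok g)=\dim\Ker\Hom_A(g,\Ker\nu f).
\end{equation}
The function $E(f,g)$ is upper semicontinuous on $\PHom(x)\times\PHom(y)$, and $E(x,y)$ denotes its minimum.

We write $\theta=x\oplus y$ if a general presentation of weight $\theta$ is a direct sum of presentations of weights $x$ and $y$. A lattice point is \textbf{indecomposable} if its general presentation is. The weights of the indecomposable summands of a general presentation of weight $\theta$ form the \textbf{canonical decomposition} of $\theta$. We denote the set of these weights by $\ind\theta$ and put $\ind\mathbb{N}\theta=\bigcup_{l\ge1}\ind l\theta$.

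\begin{theorem}[\cite{DF}, Theorem 4.4, \cite{AI}, Theorem 1.1]\label{DFAI}
Let $x$ and $y$ be lattice points and $\theta=x+y$.
\begin{enumerate}
\item We have $\theta=x\oplus y$ if and only if $E(x,y)=E(y,x)=0$.
\item In this case, $x$ and $y$ lie in the closure of $[\theta]$.
\end{enumerate}
\end{theorem}

\begin{theorem}[\cite{AI}, Theorem 1.4, see also \cite{F}]\label{Fei}
Let $x$ be a lattice point. A module $Z$ lies in $\oT_x$ (respectively, in $\oF_x$) if and only if $\Hom_A(f,Z)$ is surjective (respectively, injective) for some $l\ge 1$ and some $f$ in $\PHom(lx)$.
\end{theorem}

Both conditions on $f$ are open and are inherited by direct sums of copies of $f$. Hence, finitely many of them hold simultaneously for a general $f$, once $l$ is sufficiently divisible.

\section{TF equivalence classes for finite dimensional algebras}\label{Real}
We first express TF equivalence in terms of submodules. For a module $Z$ and a weight $\theta$, let $h_Z(\theta)$ be the maximum of $\theta$ on the submodules of $Z$. A submodule attaining this maximum will be called \textbf{$\theta$-optimal}. Finitely many weights are \textbf{compatible} if every module has a submodule which is optimal for all of them. Finally, put
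$$C_\theta:=\{\eta\mid \eta\ge 0\text{ on }\oT_\theta\text{ and }\eta\le 0\text{ on }\oF_\theta\}.$$
The following elementary facts are essentially known (compare \cite{BKT} and \cite{A1}).

\begin{lemma}\label{optimal}
Let $\theta$, $\eta$ and $\eta'$ be weights.
\begin{enumerate}
\item A submodule $Y$ of $Z$ is $\theta$-optimal if and only if $Y\in\oT_\theta$ and $Z/Y\in\oF_\theta$. Thus, $\eta\in C_\theta$ if and only if all $\theta$-optimal submodules are $\eta$-optimal, and $\eta\in[\theta]$ if and only if $\eta$ and $\theta$ have the same optimal submodules.
\item All linear combinations, with positive coefficients, of a compatible family of weights are TF equivalent.
\item $C_\theta$ is the closure of $[\theta]$. Every finite family in $C_\theta$ is compatible, and every $h_Z$ is linear on $C_\theta$.
\item If $\T_\eta\cap\F_{\eta'}=0=\T_{\eta'}\cap\F_\eta$, then $\eta$ and $\eta'$ are compatible.
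\end{enumerate}
\end{lemma}

\begin{proof}
ad(1): If $Y$ is optimal, comparison with the submodules below and above $Y$ gives the two conditions. Conversely, they imply $\theta(Y')=\theta(Y'\cap Y)+\theta((Y'+Y)/Y)\le\theta(Y)$ for every submodule $Y'$. In particular, $Z\in\oT_\theta$ means that $Z$ is optimal in itself, and $Z\in\oF_\theta$ means that $0$ is optimal in $Z$. The remaining claims follow, since $\eta\in C_\theta$ amounts to $\oT_\theta\subseteq\oT_\eta$ and $\oF_\theta\subseteq\oF_\eta$.

ad(2): The optimal submodules for such a combination are exactly those which are optimal for each member of the family. They do not depend on the coefficients.

ad(3): The set $C_\theta$ is closed and contains $[\theta]$. For $\eta\in C_\theta$ and $\varepsilon>0$, the weights $\eta+\varepsilon\theta$ and $\theta$ have the same optimal submodules, so $\eta$ lies in the closure of $[\theta]$. The other claims hold because $t_\theta Z$ is optimal for all weights in $C_\theta$.

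ad(4): Since $(\oT_\eta,\F_\eta)$ is a torsion pair and $\T_{\eta'}$ is closed under quotients, we have $\T_{\eta'}\subseteq\oT_\eta$. Hence, $Y=t_\eta Z+t_{\eta'}Z$ lies in $\oT_\eta$, and $\eta(Y)\ge\eta(t_\eta Z)=h_Z(\eta)$. By symmetry, $Y$ is also $\eta'$-optimal.
\end{proof}

We now construct the localisation. Tilting at the torsion pair $(\oT_\theta,\F_\theta)$ gives the abelian category
$$\Hc_\theta:=\{X\in D^b(\Amod)\mid H^0X\in\oT_\theta,\ H^{-1}X\in\F_\theta,\ H^iX=0\text{ otherwise}\},$$
which is the heart of a bounded t-structure (\cite{HRS}). In particular, $K_0(\Hc_\theta)=K_0(\Amod)$. For $X$ in $\Hc_\theta$ we have
$$\theta(X)=\theta(H^0X)-\theta(H^{-1}X)\ge 0,$$
with equality if and only if $X$ lies in $\W_\theta$. Therefore, the wide subcategory $\W_\theta$ of $\Amod$ is a Serre subcategory of $\Hc_\theta$, and we can form the abelian quotient category
$$\Qc_\theta:=\Hc_\theta/\W_\theta.$$
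A real-valued function on the objects of an abelian category is called \textbf{additive} if it is additive on short exact sequences.

\begin{proposition}\label{quotient}
Let $\langle\W_\theta\rangle$ be the subgroup of $K_0(\Amod)$ generated by the semistable modules. Then $K_0(\Qc_\theta)=K_0(\Amod)/\langle\W_\theta\rangle$, and $C_\theta$ is the set of all non-negative additive functions on $\Qc_\theta$. The function $\theta$ is positive on every non-zero object of $\Qc_\theta$.
\end{proposition}

\begin{proof}
The first claim is the localisation sequence for $K_0$ of abelian categories (\cite{W}, Theorem II.6.4), and the last one was observed above. So the non-negative additive functions on $\Qc_\theta$ are the weights which vanish on $\W_\theta$, are non-negative on $\oT_\theta$ and are non-positive on $\F_\theta$. Every element of $C_\theta$ has these properties. Conversely, such a weight is non-positive on $\oF_\theta$, since a module in $\oF_\theta$ has a submodule in $\W_\theta$ with quotient in $\F_\theta$.
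\end{proof}

The point of this description is that \emph{every} non-negative additive function on $\Qc_\theta$ is a weight. New weights can thus be constructed from filtrations. The next proof adapts the classical argument that the states on an ordered group with Riesz decomposition form a simplex (see \cite{G}).

\begin{theorem}\label{simplicial}
For every weight $\theta$, the closure $C_\theta$ of $[\theta]$ is a simplicial cone. The class $[\theta]$ is a union of relatively open faces of $C_\theta$ and contains the relative interior of $C_\theta$.
\end{theorem}

\begin{proof}
For $\xi$ and $\xi'$ in $C_\theta$ and $X$ in $\Qc_\theta$, define
$$(\xi\wedge\xi')(X):=\inf\ \sum_k\min\{\xi(X_k/X_{k-1}),\,\xi'(X_k/X_{k-1})\},$$
where the infimum is taken over all finite filtrations $0=X_0\subseteq\dots\subseteq X_m=X$. We claim that this function is additive. Let $0\rightarrow X'\rightarrow X\rightarrow X''\rightarrow 0$ be exact. Concatenating filtrations of $X'$ and $X''$ shows that the value at $X$ is at most the sum of the values at $X'$ and $X''$. On the other hand, a filtration of $X$ induces filtrations of $X'$ and $X''$, and each of its factors is an extension of the two induced factors. The inequality $\min\{p+q,p'+q'\}\ge\min\{p,p'\}+\min\{q,q'\}$ gives the opposite estimate. By Proposition \ref{quotient}, $\xi\wedge\xi'$ belongs to $C_\theta$.

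Order the functions on $\Qc_\theta$ pointwise, and let $\xi,\xi_1,\xi_2\in C_\theta$ satisfy $\xi\le\xi_1+\xi_2$. On every object we have $\xi-\xi_2\le\min\{\xi,\xi_1\}$, and therefore
$$0\le\xi\wedge\xi_1\le\xi_1\qquad\text{and}\qquad 0\le\xi-\xi\wedge\xi_1\le\xi_2.$$
By induction, an inequality $\xi\le\xi_1+\dots+\xi_s$ in $C_\theta$ yields a decomposition $\xi=\xi_1'+\dots+\xi_s'$ in $C_\theta$ with $\xi_j'\le\xi_j$ for all $j$.

The closed convex cone $C_\theta$ contains no line, so it is generated by its extremal rays. Suppose that generators of some pairwise different extremal rays are linearly dependent. A relation between them has coefficients of both signs. After rescaling, we get $\xi\le\xi_1+\dots+\xi_s$, where $\xi,\xi_1,\dots,\xi_s$ generate pairwise different extremal rays. In the decomposition above, extremality forces $\xi_j'$ to be a multiple of both $\xi$ and $\xi_j$. Hence, all $\xi_j'$ vanish and $\xi=0$, which is absurd. Thus, $C_\theta$ is simplicial.

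By Lemma \ref{optimal}(2) and (3), every relatively open face of $C_\theta$ lies in a single class. Since $[\theta]$ is dense in $C_\theta$, it meets the relative interior and therefore contains it.
\end{proof}

\section{Lattice points and orthogonal collections}\label{Lat}
For a lattice point, the category $\Qc_\theta$ has finite length and the extremal rays of $C_\theta$ can be read off from its simple objects. Decomposing an integer-valued additive function by means of a quotient category of finite length is an idea of Crawley-Boevey (\cite{CB}).

\begin{theorem}\label{lattice}
Let $\theta$ be a lattice point. Then every object of $\Qc_\theta$ has finite length, and the number $r$ of isomorphism classes of simple objects is at most $n$. Let $\eta_1,\dots,\eta_r$ be their Jordan--H\"older multiplicity functions.
\begin{enumerate}
\item The simple objects are represented by an orthogonal collection $X_1,\dots,X_r$ in $D^b(\Amod)$ whose members lie in $\T_\theta$ or in $\F_\theta[1]$.
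\item The $\eta_i$ are part of a basis of the lattice, and $[\theta]=\R_{>0}\eta_1+\dots+\R_{>0}\eta_r$.
\item $\langle\W_\theta\rangle$ is the common kernel of the $\eta_i$. It is a direct summand of $K_0(\Amod)$ of rank $n-r$.
\end{enumerate}
\end{theorem}

\begin{proof}
The additive function $\theta$ takes a positive integer value on every non-zero object of $\Qc_\theta$. So an object $X$ has length at most $\theta(X)$, and $K_0(\Qc_\theta)$ is free on the simple objects. This group is a quotient of $\Z^n$ by Proposition \ref{quotient}, whence $r\le n$.

ad(1): An object $X$ of $\Hc_\theta$ has a filtration in $\Hc_\theta$ with factors
$$(H^{-1}X)[1]\in\F_\theta[1],\qquad t_\theta H^0X\in\T_\theta,\qquad H^0X/t_\theta H^0X\in\W_\theta.$$
If $X$ is simple in $\Qc_\theta$, it is isomorphic there to one of the first two factors. This gives representatives $X_i$ in $\T_\theta$ or in $\F_\theta[1]$. In both cases, there is no non-zero morphism from $X_i$ to an object of $\W_\theta$. A morphism of $\Hc_\theta$ vanishes in $\Qc_\theta$ only if its image lies in $\W_\theta$. Consequently, the map
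$$\Hom_{\Hc_\theta}(X_i,X_j)\longrightarrow\Hom_{\Qc_\theta}(X_i,X_j)$$
is injective. By Schur's lemma, the left hand side is zero for $i\neq j$. For $i=j$ it is a finite dimensional domain over $\K$ and hence equals $\K$.

ad(2): The quotient map $K_0(\Amod)\rightarrow K_0(\Qc_\theta)=\Z^r$ has the coordinates $\eta_1,\dots,\eta_r$. It splits, so the $\eta_i$ are part of a basis of the lattice. Every additive function $\eta$ on $\Qc_\theta$ equals $\sum\eta(X_i)\eta_i$, and therefore $C_\theta$ is the cone generated by the $\eta_i$. Its relative interior lies in $[\theta]$ by Theorem \ref{simplicial}. Conversely, if $\eta\in[\theta]$, then each $X_i$ lies in $\T_\eta$ or in $\F_\eta[1]$, so all coefficients $\eta(X_i)$ are positive.

ad(3): By Proposition \ref{quotient}, $\langle\W_\theta\rangle$ is the kernel of the split surjection just considered.
\end{proof}

\begin{corollary}\label{fan}
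The cones $C_\theta$, where $\theta$ runs through the lattice points, form a fan which contains every lattice point. Each of its cones is generated by part of a basis of the lattice.
\end{corollary}

\begin{proof}
Let $\xi$ be a lattice point in the relative interior of the face of $C_\theta$ generated by $\{\eta_i\mid i\in I\}$. We claim that this face is $C_\xi$. It is contained in $C_\xi$ by Lemma \ref{optimal}(2) and (3), and $C_\xi\subseteq C_\theta$ by Lemma \ref{optimal}(1). For $j\notin I$, the module underlying $X_j$ lies in $\oT_\xi$ or in $\oF_\xi$ and is annihilated by $\xi$. It is therefore $\xi$-semistable, and all of $C_\xi$ vanishes on it. The claim follows.

Now let $\theta$ and $\theta'$ be lattice points and choose a lattice point $\xi$ in the relative interior of the rational polyhedral cone $C_\theta\cap C_{\theta'}$. By the claim, $C_\xi$ is a face of both $C_\theta$ and $C_{\theta'}$. As it contains $\xi$, it equals their intersection.
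\end{proof}

For a presentation $f$, let $A_f$ be the universal localisation of $A$ at $f$ (\cite{S}). Its finite dimensional modules are the $A$-modules $Z$ for which $\Hom_A(f,Z)$ is bijective (see \cite{M}, Section 3).

\begin{corollary}\label{uniloc}
Let $\theta$ be a lattice point, let $l$ be sufficiently divisible and let $f$ be a general presentation of weight $l\theta$. Then the finite dimensional $A_f$-modules generate a direct summand of $K_0(\Amod)$ of rank $n-\dim[\theta]$.
\end{corollary}

\begin{proof}
Choose finitely many semistable modules generating $\langle\W_\theta\rangle$. By Theorem \ref{Fei}, they are $A_f$-modules, and every finite dimensional $A_f$-module is semistable. Now apply Theorem \ref{lattice}(3).
\end{proof}

\section{Canonical decompositions and TF equivalence}\label{Can}
Canonical decompositions need not be compatible with taking multiples (\cite{AI}). For lattice points $x$ and $y$, we therefore work with
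$$e(x,y):=\inf_{l,m\ge1}\frac{E(lx,my)}{lm}.$$
The proof of the first lemma is a two-variable version of the division algebra argument used for blow-ups of matrix spaces in \cite{IQS}.

\begin{lemma}\label{integer}
The number $e(x,y)$ is an integer, and $E(lx,my)=lm\cdot e(x,y)$ for all sufficiently divisible $l$ and $m$.
\end{lemma}

\begin{proof}
Taking direct sums of presentations shows that $E(lx,my)$ is subadditive in $l$ and in $m$. By division with remainder, for fixed $l_0$ and $m_0$ we get
$$E(lx,ly)\le\frac{l^2}{l_0m_0}E(l_0x,m_0y)+O(l).$$
Hence, $E(lx,ly)/l^2$ converges to $e(x,y)$. We will show that it is an integer whenever $l$ is invertible in $\K$. It then equals $e(x,y)$ for some $l$, and subadditivity gives the asserted formula for all pairs of multiples of this $l$.

Choose bases $(f_i)$ of $\PHom(x)$ and $(g_j)$ of $\PHom(y)$. Presentations of weights $lx$ and $ly$ have the form $\sum f_i\otimes U_i^{\mathrm{tr}}$ and $\sum g_j\otimes V_j$, with $l\times l$ matrices $U_i$ and $V_j$. The map (\ref{Emap}) becomes
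\begin{equation}\label{pencil}
\sum_i L_i\otimes U_i\otimes 1+\sum_j L_j'\otimes 1\otimes V_j,
\end{equation}
where $L_i$ and $L_j'$ are matrices over $\K$ which do not depend on $l$. The dimension of its target is divisible by $l^2$, so it remains to show the same for its generic rank.

Let $\zeta\in\K$ be a primitive $l$-th root of unity. Consider the skew polynomial ring in $p,q,p',q'$ and in central variables $u_{i\alpha\beta},v_{j\alpha\beta}$ for $0\le\alpha,\beta<l$, where $pq=\zeta qp$ and $p'q'=\zeta q'p'$, and where all other pairs of variables commute. It is a domain. Its ring of central quotients is a division algebra $\Delta$, namely the tensor product of two symbol algebras of degree $l$ over the field $L_0(u_{i\alpha\beta},v_{j\alpha\beta})$, where $L_0=\K(p^l,q^l,p'^l,q'^l)$. Put
$$U_i=\sum_{\alpha,\beta} u_{i\alpha\beta}\,p^\alpha q^\beta,\qquad V_j=\sum_{\alpha,\beta} v_{j\alpha\beta}\,p'^\alpha q'^\beta.$$
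Then (\ref{pencil}) is a matrix over $\Delta$, say of rank $\rho$. Split the two symbol algebras over an algebraic closure of $L_0$. The $U_i$ and $V_j$ become $l\times l$ matrices whose entries arise from the central variables by an invertible linear substitution. These entries are algebraically independent over $\K$. So the generic rank of (\ref{pencil}) is $l^2\rho$.
\end{proof}

\begin{lemma}\label{bilinear}
Let $\theta$ be a weight and let $y$ be a lattice point. Then $e(-,y)$ and $e(y,-)$ are additive on the lattice points of $C_\theta$.
\end{lemma}

\begin{proof}
Let $x$ be a lattice point and let $Y$ be an $x$-optimal submodule of a module $Z$. For every $f$ in $\PHom(lx)$, restriction to $Y$ shows that $\dim\Ker\Hom_A(f,Z)\ge l\,h_Z(x)$. Equality holds if $\Hom_A(f,Y)$ is surjective and $\Hom_A(f,Z/Y)$ is injective. By Lemma \ref{optimal}(1) and Theorem \ref{Fei}, this happens for suitable $l$ and $f$. Using (\ref{Eformula}), we obtain for every presentation $g$
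$$\varphi_g(x):=h_{\Cok g}(x)-x(\Cok g)=\min\{E(f,g)/l\mid l\ge 1,\ f\in\PHom(lx)\}.$$
Let $m$ be sufficiently divisible. By the definition of $e$, we have $\varphi_g(x)\ge m\,e(x,y)$ for all $g$ in $\PHom(my)$. By Lemma \ref{integer} and semicontinuity, equality holds for general $g$.

Given lattice points $x$ and $x'$ in $C_\theta$, choose $m$ and $g$ such that equality holds for $x$, $x'$ and $x+x'$. The function $\varphi_g$ is linear on $C_\theta$ by Lemma \ref{optimal}(3), and so $e(x+x',y)=e(x,y)+e(x',y)$. For $e(y,-)$, the same argument applies to the function $h_{\Ker\nu g}$, by the second formula in (\ref{Eformula}).
\end{proof}

Now let $\theta$ be a lattice point. By Theorem \ref{lattice}, we can write $\theta=\sum_{i=1}^ra_i\eta_i$ with positive integers $a_i$. Recall that distinct vertices $i$ and $j$ of the graph $G_\theta$ are joined if $e(\eta_i,\eta_j)+e(\eta_j,\eta_i)>0$. For a connected component $I$ of $G_\theta$, put $\theta_I=\sum_{i\in I}a_i\eta_i$.

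\begin{theorem}\label{decomposition}
Let $\theta$ be a lattice point.
\begin{enumerate}
\item The set $\ind\mathbb{N}\theta$ generates the same cone as the vectors $\theta_I$.
\item The equality (\ref{conj}) holds if and only if $G_\theta$ has no edges.
\item If $G_\theta$ is connected and $r\ge 2$, then $l\theta$ is indecomposable for all $l\ge1$.
\end{enumerate}
\end{theorem}

\begin{proof}
Suppose that $l\theta=x\oplus y$. By Theorem \ref{DFAI}, we have $x=\sum x_i\eta_i$ and $y=\sum y_i\eta_i$ with non-negative coefficients, and $e(x,y)=e(y,x)=0$. Lemma \ref{bilinear} gives
$$\sum_{i,j}x_iy_j\big(e(\eta_i,\eta_j)+e(\eta_j,\eta_i)\big)=0.$$
All terms are non-negative, so $x_iy_j=x_jy_i=0$ whenever $i$ and $j$ are joined. Since $x_i+y_i$ and $x_j+y_j$ are positive, either $x_i=x_j=0$ or $y_i=y_j=0$. Thus, on every component $I$ with at least two vertices, one of $x$ and $y$ vanishes and the other agrees with $l\theta_I$. This proves (3). It also shows that $x$ lies in the cone generated by the $\theta_I$, as there is no condition to check on components with one vertex. Hence, this cone contains $\ind\mathbb{N}\theta$.

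Conversely, Lemma \ref{bilinear} yields $e(\theta_I,\theta-\theta_I)=e(\theta-\theta_I,\theta_I)=0$. By Lemma \ref{integer} and Theorem \ref{DFAI}(1), we have $l\theta=l\theta_I\oplus l(\theta-\theta_I)$ for some $l$. By the Krull--Schmidt theorem, $l\theta_I$ is a sum of elements of $\ind l\theta$. This proves (1), and (2) follows from Theorem \ref{lattice}(2).
\end{proof}

An algebra is \textbf{$E$-tame} if $E(x,x)=0$ for all lattice points $x$.

\begin{corollary}\label{positive}
Let $\theta$ be a lattice point.
\begin{enumerate}
\item If $E(l\theta,l\theta)=0$ for some $l\ge 1$, then (\ref{conj}) holds.
\item If $n\le 2$, then (\ref{conj}) holds.
\item If $A$ is $E$-tame, then $\ind\theta=\{\eta_1,\dots,\eta_r\}$. In particular, $\ind\theta$ is part of a basis of the lattice.
\end{enumerate}
\end{corollary}

\begin{proof}
ad(1): We have $0=e(\theta,\theta)=\sum a_ia_je(\eta_i,\eta_j)$, so $G_\theta$ has no edges.

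ad(2): For $r\le 1$ there are no edges. If $r=n$, then $[\theta]$ has non-empty interior and is the open cone of a two-term silting complex (\cite{A1}, Theorem 3.17). So $E(\theta,\theta)=0$ and (1) applies.

ad(3): Let $x\in\ind\theta$. Since $E(x,x)=0$, the canonical decomposition of $lx$ consists of $l$ copies of $x$. By (1), $[x]$ is a ray. By Corollary \ref{fan}, we get $x=k\eta_i$ for some $i$ and some positive integer $k$. As $E(\eta_i,\eta_i)=0$ and $x$ is indecomposable, $k$ equals one. Every $\eta_i$ occurs, since all $a_i$ are positive.
\end{proof}

\section{A counterexample with three simple modules}\label{Cou}
We now construct an edge. Paths are composed from right to left. For a vertex $i$ and a module $Z$, we write $P_i=Ae_i$ and $Z_i=e_iZ$, and $S_i$ denotes the simple module at $i$. Let $A$ be given by the quiver
$$\xymatrix@C=3.5pc{1\ar@<1ex>[rr]^{c_1,\ c_2}\ar[dr]_a & & 2\ar@<1ex>[ll]^{d_1,\ d_2,\ v}\ar[dl]^b\\ & 0\ar@(dl,dr)_u &}$$
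\medskip

\noindent with two arrows from $1$ to $2$ and three arrows from $2$ to $1$, and by the relations
$$c_id_j=d_jc_i=vc_i=u^2=0,\qquad ub=av,\qquad uad_i=bc_iv\qquad(i,j\in\{1,2\}).$$
Without $u$ and $v$, this is a wild version of Burban's tilting algebra for two projective lines meeting in a point (\cite{Bu}). Every module gives two representations of the quiver with three parallel arrows, and the last two relations say that $u$ and $v$ form a morphism between them.

\begin{lemma}\label{basis}
The algebra $A$ has dimension $21$, and its indecomposable projective modules have the bases
\begin{align*}
P_0&:\ e_0,\ u;\\
P_1&:\ e_1,\ c_1,\ c_2,\ a,\ bc_1,\ bc_2,\ ua;\\
P_2&:\ e_2,\ c_1v,\ c_2v,\ d_1,\ d_2,\ v,\ b,\ ad_1,\ ad_2,\ av,\ bc_1v,\ bc_2v.
\end{align*}
\end{lemma}

\begin{proof}
The relations imply $uav=u^2b=0$. Use the reductions $ub\mapsto av$ and $uad_i\mapsto bc_iv$, and send $c_id_j$, $d_jc_i$, $vc_i$, $u^2$ and $uav$ to zero. The first two reductions lower the number of occurrences of $u$, so the process terminates. The only ambiguities involving them are $u^2b$, $u^2ad_i$ and $uad_ic_j$, and each reduces to zero in both ways. By the diamond lemma (\cite{Be}), the irreducible paths form a basis. These are the paths listed.
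\end{proof}

\begin{theorem}\label{counter}
Put $\eta_1=[P_1]-[P_0]$, $\eta_2=[P_2]-[P_0]$ and $\theta=\eta_1+\eta_2$.
\begin{enumerate}
\item $[\theta]=\R_{>0}\eta_1+\R_{>0}\eta_2$.
\item $l\theta$ is indecomposable for all $l\ge 1$.
\end{enumerate}
In particular, $\cone^\circ(\ind\mathbb{N}\theta)=\R_{>0}\theta$ is strictly contained in $[\theta]$.
\end{theorem}

\begin{proof}
ad(1): We verify the two hypotheses of Lemma \ref{optimal}(4).

First, let $Z$ be a module with $\eta_1(Z)>0$. There is a non-zero $z$ in $Z_1$ with $az=0$. By Lemma \ref{basis}, the submodule $Y=Az$ satisfies $Y_0=bY_2$, so $\eta_2(Y)\ge 0$. Hence, $Z$ does not lie in $\F_{\eta_2}$, and $\T_{\eta_1}\cap\F_{\eta_2}=0$.

For the other hypothesis, let $B$ be the path algebra of the quiver with two vertices and three parallel arrows. We write a $B$-module as $V=(V',V'';x_0,x_1,x_2)$ with maps $x_k:V'\rightarrow V''$, and we put $\kappa(V)=\dim V'-\dim V''$. Then
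\begin{equation}\label{span}
V''=x_1V'+x_2V'\qquad\text{for all }V\in\T_\kappa.
\end{equation}
Indeed, let $N=x_1V'+x_2V'$. On the quotient of $V$ by the submodule $(x_0^{-1}(N),N)$ the map $x_0$ is injective. So $\kappa$ is non-positive on this quotient, which must therefore be zero.

Suppose that $Z$ lies in $\F_{\eta_1}$ and satisfies $\eta_2(Z)>0$. Consider the $B$-modules
$$M_1=(Z_1,Z_0;a,bc_1,bc_2)\qquad\text{and}\qquad M_2=(Z_2,Z_0;b,ad_1,ad_2).$$
By the relations, $(v,u)$ is a morphism $M_2\rightarrow M_1$.

Write $t_\kappa M_1=(V',V'')$. By (\ref{span}), we have $V''=bc_1V'+bc_2V'$. Since $ubc_i=avc_i=0$, it follows that $uV''=0$, and in particular $uaV'=0$. By Lemma \ref{basis}, the submodule $AV'$ of $Z$ has the component $V'$ at the vertex $1$ and the component $V''$ at the vertex $0$. Thus, $\kappa(t_\kappa M_1)=\eta_1(AV')\le 0$, which forces $t_\kappa M_1=0$.

Write $t_\kappa M_2=(U',U'')$. Since $\kappa(M_2)=\eta_2(Z)>0$, this module is non-zero, and so $U'\neq 0$. The morphism $(v,u)$ sends it into $t_\kappa M_1$, whence $vU'=0$. By Lemma \ref{basis} and (\ref{span}), the non-zero submodule $Y=AU'$ of $Z$ satisfies
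$$Y_1=d_1U'+d_2U'\qquad\text{and}\qquad Y_0=U''=aY_1.$$
So $\eta_1(Y)\ge0$, contradicting $Z\in\F_{\eta_1}$. We conclude that $\T_{\eta_2}\cap\F_{\eta_1}=0$.

By Lemma \ref{optimal}(4) and (2), the open cone on $\eta_1$ and $\eta_2$ lies in $[\theta]$. Conversely, let $\eta\in[\theta]$. Let $X$ be the module with $\K$ at every vertex, on which $a$ and $b$ act as the identity and all other arrows act as zero. It is $\theta$-semistable, so $\eta(X)=0$. This means that $\eta=\eta(S_1)\eta_1+\eta(S_2)\eta_2$. Both coefficients are positive, since $S_1$ and $S_2$ lie in $\T_\theta$.

ad(2): Suppose that $l\theta=x\oplus y$ with $x$ and $y$ non-zero. By (1) and Theorem \ref{DFAI}(2), we have $x=x_1\eta_1+x_2\eta_2$ and $y=y_1\eta_1+y_2\eta_2$ with non-negative integer coefficients. Comparing the dimensions of the source and the target of (\ref{Emap}), and using Lemma \ref{basis}, we get
\begin{align*}
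E(x,y)&\ge\sum_{i,j=1}^2x_iy_j\big(\dim e_0Ae_j-\dim e_iAe_j-\dim e_0Ae_0\big)\\
&=(4-1-2)x_1y_1+(6-3-2)x_1y_2+(4-2-2)x_2y_1+(6-3-2)x_2y_2\\
&=x_1y_1+x_1y_2+x_2y_2.
\end{align*}
Therefore, $E(x,y)+E(y,x)\ge(x_1+x_2)(y_1+y_2)>0$. This contradicts Theorem \ref{DFAI}(1).
\end{proof}

\begin{remark}
By Theorem \ref{lattice}(3), all $\theta$-semistable modules in this example have dimension vectors of the form $(m,m,m)$. So the rank in Corollary \ref{uniloc} drops from three to one, although the presentation that is inverted is indecomposable.
\end{remark}

We end with a family in which the gap between the two sides of (\ref{conj}) is unbounded.

\begin{example}\label{tensor}
Let $B$ and $\kappa$ be as in the last proof. Let $C$ be any basic and connected finite dimensional algebra with a complete set of primitive orthogonal idempotents $e_1,\dots,e_r$, where $r\ge2$. Over $B\otimes_\K C$, consider the lattice points given by $\eta_i(Z)=\kappa(e_iZ)$ and their sum $\theta$.

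The $B$-submodule $t_\kappa Z=\bigoplus_it_\kappa(e_iZ)$ of a module $Z$ is stable under $C$ and optimal for all $\eta_i$. Hence, the $\eta_i$ are compatible, and their open cone lies in $[\theta]$. Let $S_i$ be the simple $C$-module at $i$, let $S$ be the simple injective $B$-module, and let $X$ be an indecomposable $B$-module of dimension vector $(1,1)$. Every weight in $[\theta]$ vanishes on the modules $X\otimes S_i$ and is positive on the modules $S\otimes S_i$. It follows that
$$[\theta]=\R_{>0}\eta_1+\dots+\R_{>0}\eta_r.$$
Counting dimensions in (\ref{Emap}) gives $e(\eta_i,\eta_j)\ge(3-1-1)\dim e_iCe_j$, so $G_\theta$ is connected. By Theorem \ref{decomposition}(3), the right hand side of (\ref{conj}) is a ray, whereas the left hand side has dimension $r$. If $C$ is the path algebra of a quiver of type $\mathbb{A}_r$, then $B\otimes_\K C$ has an acyclic quiver and global dimension two.
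\end{example}

\end{document}
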